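\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\renewcommand{\phi}{\varphi}
\renewcommand{\d}{\partial}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\br}[1]{\left\langle #1 \right\rangle}
\newcommand{\Step}[1]{\smallskip\noindent\underline{Step #1:}}

\begin{document}
\title[Weighted Decay of Radial Waves]{A Short Proof of the Weighted Decay Estimates for Radial Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Karageorgis' pointwise estimates for radial solutions of the free wave equation in $n\geq 4$ space dimensions, under the original hypotheses and for all decay rates. A radial wave is an average of its own values on the time axis. For data supported in an annulus, integrating this average by parts gives one bound valid in all of space-time. The general case follows by rescaling and summing two geometric series.
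\end{abstract}
\maketitle

\section{Introduction}

The subject of this note is the Cauchy problem for the radial wave equation
\begin{equation}\label{he}
\left\{
\begin{array}{l}
\d_t^2 u_0 - \d_r^2 u_0 - \dfrac{n-1}{r}\,\d_r u_0 = 0 \qquad \text{in $\R_+^2=(0,\infty)^2$,}\\[2mm]
u_0(r,0)=\phi(r),\qquad \d_t u_0(r,0)=\psi(r).
\end{array}\right.
\end{equation}
Weighted pointwise bounds for $u_0$ are the first step in solving $\d_t^2u-\Delta u=|u|^p$ with small, slowly decaying data. For $n=2,3$, where no symmetry is required, they go back to Asakura \cite{As}, Kubota \cite{Ku} and Tsutaya \cite{Ts}. The radial problem with $n\geq 4$ was studied by Kubo \cite{Kb1, Kb2} and by Kubo and Kubota \cite{KKo, KKe}. Karageorgis \cite{Ka} sharpened their bounds and covered every decay rate in both parities of $n$. Our aim is to give a simpler proof of his theorem.

To state it, we write $\br{\la}=1+|\la|$ and $D=(\d_r,\d_t)$, and we set
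\begin{equation}\label{am}
\nu=\frac{n-1}{2}=m+a,\qquad
a=\begin{cases} 1 & \text{for odd $n$,}\\ 1/2 & \text{for even $n$,}\end{cases}
\end{equation}
so that $m$ is a positive integer. The hypothesis on the data is
\begin{equation}\label{data}
\sum_{i=0}^{l+1}\la^i\,|\phi^{(i)}(\la)|+\sum_{i=0}^{l}\la^{i+1}\,|\psi^{(i)}(\la)|
\leq \e\la^{l-m}\br{\la}^{m-l-k},\qquad \la>0.
\end{equation}
A \textit{solution} of \eqref{he} is a function in $\CC^1(\R_+^2)$ which satisfies the equation in the sense of distributions and attains the data at each $r>0$ as $t\to0$.

\begin{theorem}[Karageorgis {\cite[Theorem 1.1]{Ka}}]\label{dec}
Let $n\geq4$ and $1\leq l\leq m$ be integers. Suppose that $\phi\in\CC^{l+1}(\R_+)$ and $\psi\in\CC^l(\R_+)$ obey \eqref{data} with $\e>0$ and $k\geq0$. Then \eqref{he} has exactly one solution $u_0\in\CC^l(\R_+^2)$ such that
\begin{equation}\label{main}
|D^\beta u_0(r,t)|\leq C_0\,\e\, r^{l-|\beta|-m}\br{t-r}^{-|\beta|}\br{t+r}^{|\beta|-l-a}\cdot\Phi(r,t)
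\end{equation}
for all $|\beta|\leq l$. Here $C_0=C_0(k,n)$ and
\begin{itemize}
\item[(a)] $\Phi=\br{t+r}^{\nu-k}$ \ if \ $0\leq k<\nu$;
\item[(b)] $\Phi=1+\ln\bigl(\br{t+r}/\br{t-r}\bigr)$ \ if \ $k=\nu$;
\item[(c)] $\Phi=\br{t-r}^{\nu-k}$ \ if \ $\nu<k<2\nu$;
\item[(d)] $\Phi=\br{t-r}^{-\nu}\,(1+\ln\br{t-r})$ \ if \ $k=2\nu$;
\item[(e)] $\Phi=\br{t-r}^{-\nu}$ \ if \ $k>2\nu$.
\end{itemize}
\end{theorem}

The refinement of part (a) in \cite[Corollary 4.3]{Ka} also comes out of our argument, in a somewhat stronger form; see Corollary \ref{imp}.

The only earlier proof of Theorem \ref{dec} that we know is the one in \cite{Ka}. It writes $u_0$ as an integral of the data against kernels built from Legendre and Tchebyshev polynomials. Most of the work goes into the derivatives of these kernels and of the operators produced by repeated integration by parts. The regions $t\geq2r$ and $t\leq2r$ are treated separately, as are the two parities within each region. Estimates for the same kernels are also the tool in later work on radial waves, such as \cite{DMO, Ch}.

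We do not use these kernels. Instead, we solve the equation on the axis $r=0$ only, and recover the solution elsewhere from the identity below. In this identity, the weight does not depend on $(r,t)$ and the limits of integration are fixed, so differentiation is immediate. There is no need to separate an interior from an exterior region, and the parity of $n$ matters only in one elementary bound for a function of one variable.

\begin{lemma}[Plane waves]\label{pw}
Let $\phi,\psi\in\CC_c^\infty(\R_+)$, and let $v(|x|,t)$ be the smooth free wave on $\R^n\times\R$ with data $\phi(|x|)$, $\psi(|x|)$. If $g(s)=v(0,s)$ is its trace on the axis, then
\begin{equation}\label{pw1}
v(r,t)=\int_{-1}^1 g(t+r\sigma)\,w(\sigma)\,d\sigma,\qquad w(\sigma)=c\,(1-\sigma^2)^{\nu-1},
\end{equation}
where $c$ is chosen so that $w$ has integral $1$.
\end{lemma}

\begin{proof}
With a suitable normalization of the Fourier transform,
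\begin{equation*}
v(|x|,t)=\int_{\R^n}e^{ix\cdot\xi}\,h(\xi,t)\,d\xi,\qquad
h(\xi,t)=\hat\phi(\xi)\cos(t|\xi|)+\hat\psi(\xi)\,\frac{\sin(t|\xi|)}{|\xi|}.
\end{equation*}
As $h$ is radial in $\xi$, we can replace $e^{ix\cdot\xi}$ by its spherical mean $\int_{-1}^1\cos(r\sigma|\xi|)\,w(\sigma)\,d\sigma$, where $r=|x|$. The addition formulas give
\begin{equation*}
2\cos(r\sigma|\xi|)\,h(\xi,t)=h(\xi,t+r\sigma)+h(\xi,t-r\sigma).
\end{equation*}
Since $w$ is even and $\int h(\xi,s)\,d\xi=g(s)$, Fubini's theorem yields \eqref{pw1}.
\end{proof}

None of our tools is new; only their use for Theorem \ref{dec} appears to be. Identity \eqref{pw1} is Poisson's formula for the Euler--Poisson--Darboux equation and a special case of \'Asgeirsson's mean value theorem; see \cite{CH, Jo}. Related plane-wave formulas, valid in both parities, are given in terms of radiation fields by Li, Shen and Wei \cite{LSW}. Exchanging derivatives for powers of $r$ through integration by parts is already central to \cite{Ka}, and dyadic decomposition with rescaling is a standard device. All we quote are textbook facts about smooth, compactly supported data: the Fourier representation above, finite speed of propagation, and the Kirchhoff--Poisson formula \eqref{KP}.

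Section \ref{ax} bounds a primitive of the trace $g$. Section \ref{an} deduces part (e) of the theorem for data supported in an annulus. Section \ref{fr} sums over annuli to prove Theorem \ref{dec} and Corollary \ref{imp}.

\section{A Basic Estimate on the Axis}\label{ax}

From now on, $C$ denotes constants that depend only on $k$ and $n$. In this section and the next, $\phi$ and $\psi$ have compact support in the interval $(1/2,2)$. We write
\begin{equation*}
N=\|\phi\|_{\CC^{l+1}}+\|\psi\|_{\CC^l},\qquad q=m-l\geq0.
\end{equation*}

For smooth data, the Kirchhoff--Poisson formula \cite[\S2.4.1, Theorems 2 and 3]{Ev}, evaluated at $x=0$, states that
\begin{equation}\label{KP}
g=(s^{-1}\d_s)^m M\psi+\d_s(s^{-1}\d_s)^m M\phi.
\end{equation}
Here, up to a constant factor that depends only on $n$,
\begin{equation}\label{M}
Mf(s)=\begin{cases}
s^{2m+1}f(|s|) & \text{for odd $n$,}\\[1mm]
s^{2m+1}\displaystyle\int_0^1 f(|s|\rho)\,\frac{\rho^{n-1}\,d\rho}{\sqrt{1-\rho^2}} & \text{for even $n$.}
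\end{cases}
\end{equation}
The formula is usually stated for $s>0$, and it extends to $s<0$ by time reversal. Since $M\phi$ and $M\psi$ vanish for $|s|\leq1/2$, the negative powers of $s$ are harmless.

Formula \eqref{KP} involves $q$ more derivatives of the data than $N$ controls. We therefore estimate a $q$-fold primitive of $g$.

\begin{lemma}\label{prim}
If $\phi,\psi$ are smooth and compactly supported in $(1/2,2)$, then $g=H^{(q)}$ for some $H\in\CC^\infty(\R)$ with
\begin{equation}\label{He}
|H(s)|\leq CN\,(3+s)^{q-2\nu},\qquad s\geq-2.
\end{equation}
\end{lemma}

\begin{proof}
Put $f_0=\psi$ and $f_1=\phi$. We move the powers of $s$ in \eqref{KP} inside the derivatives, using the rule $s^\alpha F'=(s^\alpha F)'-\alpha s^{\alpha-1}F$. This gives constants $c_i$, depending only on $n$, such that
\begin{equation*}
g=\sum_{p=0}^1\sum_{i=0}^m c_i\,\d_s^{\,i+p}F_{ip},\qquad F_{ip}(s)=s^{i-2m}Mf_p(s).
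\end{equation*}
Accordingly, we take
\begin{equation*}
H=\sum_{p=0}^1\sum_{i=0}^m c_i\,\d_s^{\,i+p-q}F_{ip},
\end{equation*}
where negative powers of $\d_s$ are iterates of $\d_s^{-1}F(s)=-\int_s^\infty F$. The order $d=i+p-q$ lies in the range $i-q\leq d\leq l+p$. It thus suffices to show, for all integers $d$ in this range, that $\d_s^dF_{ip}$ is well defined and
\begin{equation}\label{Fe}
|\d_s^dF_{ip}(s)|\leq CN\,(3+s)^{i-2\nu-d},\qquad s\geq-2.
\end{equation}
Indeed, the exponent here is at most $q-2\nu$, which is negative.

We first prove \eqref{Fe} for every $0\leq d\leq l+p$. On $[-2,3]$, it follows by differentiating \eqref{M}, since $F_{ip}$ vanishes for $|s|\leq1/2$ and $N$ controls $l+p$ derivatives of $f_p$. Now let $s\geq3$. If $n$ is odd, then $F_{ip}(s)=0$. If $n$ is even, the substitution $\la=s\rho$ gives
\begin{equation*}
F_{ip}(s)=s^{i-2\nu}\int_0^2\Bigl(1-\frac{\la^2}{s^2}\Bigr)^{-1/2}\la^{n-1}f_p(\la)\,d\la.
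\end{equation*}
As $\la/s\leq2/3$, each derivative gains a factor $s^{-1}$, and \eqref{Fe} follows.

For $i-q\leq d<0$, we integrate the bound for $\d_s^{d+1}F_{ip}$ over $(s,\infty)$. The integral converges because $i-2\nu-d<0$, and we obtain \eqref{Fe} by downward induction on $d$.
\end{proof}

\section{Waves Issuing from an Annulus}\label{an}

To each multi-index $\beta=(\beta_1,\beta_2)$ with $|\beta|\leq l$, we attach the numbers
\begin{equation}\label{exp}
b=|\beta|,\qquad j=q+b,\qquad \gamma=\nu-j=a+l-b.
\end{equation}
The restriction $b\leq l$ will be used through the inequality $\gamma\geq a>0$.

\begin{prop}\label{unit}
Let $\phi\in\CC^{l+1}$ and $\psi\in\CC^l$ have compact support in $(1/2,2)$. Then \eqref{he} has a solution $v\in\CC^l(\R_+\times[0,\infty))$ such that
\begin{equation}\label{ue}
|D^\beta v(r,t)|\leq CN\,r^{-j}\br{t+r}^{-\gamma}\br{t-r}^{-\nu-b},\qquad |\beta|\leq l.
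\end{equation}
It vanishes where $t+r<1/2$. If $n$ is odd, it also vanishes where $|t-r|>2$.
\end{prop}

\begin{proof}
Suppose first that the data are smooth, and let $v$ be as in Lemma \ref{pw}. By finite speed of propagation, $v=0$ where $t+r<1/2$ or $t-r<-2$. For odd $n$, we also have $v=0$ where $t-r>2$, by \eqref{pw1} and \eqref{KP}.

To prove \eqref{ue}, we may thus assume $t-r\geq-2$. Insert $g=H^{(q)}$ in \eqref{pw1}, apply $D^\beta$, and integrate by parts $j$ times:
\begin{align*}
D^\beta v(r,t)&=\int_{-1}^1H^{(j)}(t+r\sigma)\,\sigma^{\beta_1}w(\sigma)\,d\sigma\\
&=(-r)^{-j}\int_{-1}^1H(t+r\sigma)\,\d_\sigma^j\bigl[\sigma^{\beta_1}w(\sigma)\bigr]\,d\sigma.
\end{align*}
This is legitimate because $\d_\sigma^i[\sigma^{\beta_1}w]$ is a polynomial times $(1-\sigma^2)^{\nu-1-i}$. For $i<j$, the exponent is at least $\gamma>0$, so the boundary terms vanish. For $i=j$, it equals $\gamma-1>-1$.

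Let $A=3+t-r$ and $B=3+t+r$. We have $3+t+r\sigma\geq A\geq1$ and $2\nu-q=2\gamma+j+b$. Hence \eqref{He} gives
\begin{equation}\label{ue2}
|D^\beta v(r,t)|\leq CN\,r^{-j}A^{-j-b}\int_{-1}^1\left[\frac{1-\sigma^2}{(3+t+r\sigma)^2}\right]^\gamma\frac{d\sigma}{1-\sigma^2}.
\end{equation}
This is a beta integral, familiar from Feynman's parametrization, and it can be evaluated exactly. Since $2(3+t+r\sigma)=A(1-\sigma)+B(1+\sigma)$, the variable $y=\frac{B(1+\sigma)}{A(1-\sigma)}$ satisfies
\begin{equation*}
\frac{1-\sigma^2}{(3+t+r\sigma)^2}=\frac{4y}{AB\,(1+y)^2},\qquad \frac{d\sigma}{1-\sigma^2}=\frac{dy}{2y}.
\end{equation*}
The integral in \eqref{ue2} therefore equals
\begin{equation*}
\frac{2^{2\gamma-1}}{(AB)^\gamma}\int_0^\infty\frac{y^{\gamma-1}\,dy}{(1+y)^{2\gamma}}=C(AB)^{-\gamma}.
\end{equation*}
As $j+\gamma=\nu$, $A\geq\br{t-r}/3$ and $B\geq\br{t+r}$, this proves \eqref{ue} for smooth data.

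General data are limits in $\CC^{l+1}\times\CC^l$ of their mollifications, which are eventually supported in $(1/2,2)$. By \eqref{ue} applied to differences, the corresponding solutions converge in $\CC^l$ on compact subsets of $\R_+\times[0,\infty)$. The limit has all the stated properties.
\end{proof}

\section{Estimates for General Data}\label{fr}

We keep the notation \eqref{exp} and abbreviate $X=\br{t-r}$ and $Y=\br{t+r}$, so that $1\leq X\leq Y$. The letter $R$ always ranges over the integer powers of $2$.

\begin{proof}[Proof of Theorem \ref{dec}]
We construct $u_0$, estimate it, and then show that it is unique.

\Step{1} Fix $\chi\in\CC_c^\infty((1/2,2))$ with $\sum_R\chi(\la/R)=1$ for $\la>0$. By \eqref{data}, the data
\begin{equation*}
\phi_R(\la)=\chi(\la)\,\phi(R\la),\qquad \psi_R(\la)=R\,\chi(\la)\,\psi(R\la)
\end{equation*}
have norm $N\leq C\e R^{-q}\br{R}^{q-k}$. Let $v_R$ be the corresponding solution from Proposition \ref{unit}. Then $u_R(r,t)=v_R(r/R,t/R)$ is a solution with data $\chi(r/R)\phi(r)$ and $\chi(r/R)\psi(r)$. It vanishes where $R>2(t+r)$. Since $j=q+b$, estimate \eqref{ue} becomes
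\begin{equation}\label{piece}
|D^\beta u_R|\leq C\e\,r^{-j}\br{R}^{q-k}\left(\frac{R}{R+t+r}\right)^{\gamma}\left(\frac{R}{R+|t-r|}\right)^{\nu+b}.
\end{equation}
On a compact subset of $\R_+\times[0,\infty)$, the function $u_R$ is zero for large $R$ and is $O(R^a)$ in $\CC^l$ for small $R$. Hence $u_0=\sum_Ru_R$ converges in $\CC^l$ on such sets and solves \eqref{he}.

\Step{2} If $R\geq1$, then $R+t+r\geq Y$ and $R+|t-r|\geq\max(R,X)$. As $q+\gamma+b=\nu$, we get from \eqref{piece} that
\begin{equation}\label{large}
|D^\beta u_R|\leq C\e\,r^{-j}\,Y^{-\gamma}\,R^{2\nu-k}\max(R,X)^{-\nu-b}.
\end{equation}
If $R<1$, then the last factor in \eqref{piece} is at most $X^{-\nu-b}$. Moreover,
\begin{equation*}
\sum_{R\leq\min(1,\,2(t+r))}\left(\frac{R}{t+r}\right)^\gamma\leq CY^{-\gamma}.
\end{equation*}
So the terms with $R<1$, taken together, obey the bound \eqref{large} for $R=1$. Summing over $R$, we find
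\begin{equation}\label{sum}
|D^\beta u_0|\leq C\e\,r^{l-b-m}\,Y^{b-l-a}\,(S_1+S_2),
\end{equation}
where
\begin{equation*}
S_1=X^{-\nu-b}\sum_{1\leq R\leq X}R^{2\nu-k},\qquad S_2=\sum_{X<R\leq2Y}R^{\nu-b-k}.
\end{equation*}
Both sums are geometric. Using $R^{-b}\leq X^{-b}$ in the second one, we obtain
\begin{equation*}
X^bS_1\leq C\begin{cases}X^{\nu-k},&k<2\nu,\\ X^{-\nu}(1+\ln X),&k=2\nu,\\ X^{-\nu},&k>2\nu,\end{cases}
\qquad
X^bS_2\leq C\begin{cases}Y^{\nu-k},&k<\nu,\\ 1+\ln(Y/X),&k=\nu,\\ X^{\nu-k},&k>\nu.\end{cases}
\end{equation*}
Since $1\leq X\leq Y$, it follows that $S_1+S_2\leq CX^{-b}\,\Phi$ in each of the cases (a)--(e). This proves \eqref{main}.

\Step{3} As in \cite{KKo, Ka}, uniqueness follows from an energy argument. Let $U$ be the difference of two solutions that satisfy \eqref{main}. Since $l\geq1$, we have $|U|+|DU|=O(r^{-m})$ on bounded subsets of $\R_+^2$. In particular, $U$ and $\d_tU$ tend to zero boundedly on compact $r$-intervals as $t\to0$. The extension of $U$ by zero to $t\leq0$ is thus a distributional solution on $\R_+\times\R$.

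Let $V$ be the convolution of $U$, in $t$ alone, with some $\eta\in\CC_c^\infty(\R_+)$. Then $V$ solves the equation, vanishes for $t\leq0$, and satisfies $|DV|=O(r^{-m})$ on bounded sets. The derivatives $\d_t^iV$ and $\d_t^i\d_rV$ are continuous for all $i$. By the equation, so is $\d_r^2V$, whence $V\in\CC^2$. For $0<\delta<T$ and $0\leq t\leq T-\delta$, we may therefore compute
\begin{align*}
\frac{d}{dt}\int_\delta^{T-t}|DV|^2\,r^{n-1}\,dr
&=-\Bigl[r^{n-1}(\d_tV-\d_rV)^2\Bigr]_{r=T-t}-\Bigl[2r^{n-1}\d_tV\,\d_rV\Bigr]_{r=\delta}\\
&\leq K\delta^{n-1-2m}=K\delta^{2a},
\end{align*}
with $K$ independent of $\delta$ and $t$. Integrating in $t$ and letting $\delta\to0$, we get $DV=0$ for $r+t<T$. As $T$ is arbitrary, $V=0$. As $\eta$ is arbitrary, $U=0$.
\end{proof}

The inequality $R^{-b}\leq X^{-b}$ served only to match the form of \eqref{main}. Without it, the same computation gives more.

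\begin{corollary}\label{imp}
In Theorem \ref{dec}, suppose that $k<n-1$ or that $n$ is odd. Let $|\beta|\leq l$ and $\theta=k+|\beta|-\nu$. Then
\begin{equation*}
|D^\beta u_0(r,t)|\leq C\e\,r^{l-|\beta|-m}\,Y^{m-l-k}\cdot
\begin{cases}1,&\theta<0,\\ 1+\ln(Y/X),&\theta=0,\\ (Y/X)^\theta,&\theta>0.\end{cases}
\end{equation*}
\end{corollary}

\begin{proof}
We claim that $S_1$ may be replaced by $CX^{-\theta}$ in \eqref{sum}. This was shown above when $k<n-1$, and it is clear when $|t-r|\leq2$. If $n$ is odd and $|t-r|>2$, then Proposition \ref{unit} shows that only the terms with $R\geq|t-r|/2$ contribute. These satisfy $R>1$ and $R\geq X/3$, so the claim holds again. It remains to sum $S_2=\sum_{X<R\leq2Y}R^{-\theta}$ and to note that $b-l-a=m-l-k+\theta$.
\end{proof}

This contains \cite[Corollary 4.3]{Ka}. Part (i) of that result falls under the case $\theta<0$. Part (ii) has the last factor above replaced by $(Y/X)^d$ for a certain integer $d\geq0$ with $d>\theta$.

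\begin{thebibliography}{99}

\bibitem{As} F.~Asakura, \textit{Existence of a global solution to a semi-linear wave equation with slowly decreasing initial data in three space dimensions}, Comm. Partial Differential Equations \textbf{11} (1986), 1459--1487.

\bibitem{Ch} W.~Chen, \textit{The Strauss exponent for strongly damped waves: the radial case}, arXiv:2612.12667 (2026).

\bibitem{CH} R.~Courant and D.~Hilbert, \textit{Methods of Mathematical Physics, Vol.~II}, Interscience, New York, 1962.

\bibitem{DMO} J.~Duoandikoetxea, A.~Moyua and O.~Oruetxebarria, \textit{Estimates for radial solutions to the wave equation}, Proc. Amer. Math. Soc. \textbf{144} (2016), 1543--1552.

\bibitem{Ev} L.~C.~Evans, \textit{Partial Differential Equations}, 2nd ed., Graduate Studies in Mathematics 19, Amer. Math. Soc., Providence, 2010.

\bibitem{Jo} F.~John, \textit{Plane Waves and Spherical Means Applied to Partial Differential Equations}, Interscience, New York, 1955.

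\bibitem{Ka} P.~Karageorgis, \textit{Weighted decay estimates for the wave equation with radially symmetric data}, arXiv:math/0503744 (2005).

\bibitem{Kb1} H.~Kubo, \textit{On the critical decay and power for semilinear wave equations in odd space dimensions}, Discrete Contin. Dynam. Systems \textbf{2} (1996), 173--190.

\bibitem{Kb2} H.~Kubo, \textit{Slowly decaying solutions for semilinear wave equations in odd space dimensions}, Nonlinear Anal. \textbf{28} (1997), 327--357.

\bibitem{KKo} H.~Kubo and K.~Kubota, \textit{Asymptotic behaviors of radially symmetric solutions of $\Box u=|u|^p$ for super critical values $p$ in odd space dimensions}, Hokkaido Math. J. \textbf{24} (1995), 287--336.

\bibitem{KKe} H.~Kubo and K.~Kubota, \textit{Asymptotic behaviors of radially symmetric solutions of $\Box u=|u|^p$ for super critical values $p$ in even space dimensions}, Japan. J. Math. \textbf{24} (1998), 191--256.

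\bibitem{Ku} K.~Kubota, \textit{Existence of a global solution to a semi-linear wave equation with initial data of non-compact support in low space dimensions}, Hokkaido Math. J. \textbf{22} (1993), 123--180.

\bibitem{LSW} L.~Li, R.~Shen and L.~Wei, \textit{Explicit formula of radiation fields of free waves with applications on channel of energy}, arXiv:2106.13396 (2021).

\bibitem{Ts} K.~Tsutaya, \textit{A global existence theorem for semilinear wave equations with data of noncompact support in two space dimensions}, Comm. Partial Differential Equations \textbf{17} (1992), 1925--1954.

\end{thebibliography}

\end{document}
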